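# Ideal Bianchi–Ricci identities without graph cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janyška and Markl described the generators and relations of the natural operators that produce a vector field from a torsion-free connection and $d$ vector fields. They also proved that there are "ideal" generators, whose Bianchi–Ricci identities have no correction terms. We give a short proof of all six parts of their result, Theorems A–F, using only the exponential map and the first fundamental theorem of invariant theory. The ideal generators are given by a formula. The hypothesis $\dim M\ge 2d-1$ is removed from Theorem C. In Theorems D and F it is replaced by $\dim M\ge d$, which is sharp.

## 1. Introduction

**Previous results.** The main result of Janyška and Markl [JM] consists of their Theorems A–F, restated in Section 2. Their proof starts from Markl's identification [M1] of natural operators with the degree zero cohomology of a graph complex, valid for $\dim M\ge 2d-1$. They split this complex into a bicomplex, compute its horizontal cohomology, apply a spectral sequence, and construct equivariant cocycles by a perturbation series.

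They also deduce Theorem A from the classical reduction theorem, but state that they do not know how to obtain Theorem C by classical techniques. The sequel [JM2] treats connections with torsion by parallel arguments. Bruned and Dotsenko [BD] identify the operators without traces with the Lie-admissible operad, also by a homological computation. I know of no other proof of the whole of A–F.

**What is new.** The proof below uses no homological algebra, and it assumes neither a reduction theorem nor any result of the papers just cited. It consists of three lemmas and one triangular substitution, and it gives stronger statements.

| Part | In [JM] | Here |
|---|---|---|
| A (generation) | any dimension | any dimension |
| B (all generating systems) | $\dim M\ge3$ | included; see the remark after its proof |
| C (order bound) | $\dim M\ge 2d-1$ | any dimension, with a bound for each field |
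| D (relations), F (size) | $\dim M\ge 2d-1$ | exactly when $\dim M\ge d$ |
| E (ideal generators) | recursive construction | the formula $J=N_n[\xi]$ |

**Sources of the ideas.** Lemma 1 is the classical theory of normal tensors [VT, TM]; modern accounts are [K, GN]. We prove it in full. Combining normal coordinates with invariant theory, as in Lemma 2, is also classical [E, GN]. For the leading term of $\nabla^{n-3}R$, the formula in part E appears as a remark in [JM, §3].

Lemma 3 adapts the dual vector fields of the theory of B-series [MMMV, §4.2; LM, §4.1]. It uses one coordinate for each symmetric block of inputs instead of one for each vertex. That symmetric inputs can lower the stable dimension was observed in [M2] and used in [JM] for Theorem B.

Apart from the exponential map, we quote only the following fact [KMS, §24].

> **First fundamental theorem.** Let $W$ be a finite-dimensional real vector space. Every $GL(W)$-invariant linear form on $W^{\otimes p}\otimes (W^*)^{\otimes q}$ is a linear combination of complete contractions. In particular it is zero unless $p=q$.

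## 2. The theorem

This section recalls the definitions of [JM].

### Operators

Let $m=\dim M\ge1$ and $W=\mathbb R^m$. For $n\ge2$, let $\mathcal T_n$ be the space of $n$-linear maps $W^n\to W$ that are symmetric in the first $n-2$ arguments and in the last two. Write $\operatorname{Sym}T$ for the average of $T$ over all permutations of its arguments.

In a chart, a torsion-free connection $\Gamma$ and a vector field $X$ have derivatives
$$\Gamma_n(v_1,\dots,v_n)=(\partial_{v_1}\cdots\partial_{v_{n-2}}\Gamma)(v_{n-1},v_n),\qquad X^{(k)}(v_1,\dots,v_k)=\partial_{v_1}\cdots\partial_{v_k}X,$$
with $\Gamma_n\in\mathcal T_n$.

The space $\mathrm{Nat}(d)$ consists of the operators $O(\Gamma,X_1,\dots,X_d)$ that take values in vector fields, are linear in each $X_i$, and are given in every chart by the same polynomial in the $\Gamma_n$ and $X_i^{(k)}$. This polynomial is the *local formula* of $O$. The *c-order* of $O$ is the largest $n-2$ such that $\Gamma_n$ occurs in it. The *vf-order* is the largest total number of derivatives of the $X_i$ in one monomial, as in [JM, §7].

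The group $\Sigma_n$ acts on the right on $n$-linear maps and operators by permuting their arguments.

### Leading terms

For $n\ge3$, let $E(n)$ be the permutation module whose basis is the set of two-element subsets of $\{1,\dots,n\}$. These subsets correspond to the $(n-2,2)$-unshuffles of [JM]. Let $K(n)\subset E(n)$ be the submodule of elements whose coefficients sum to zero.

Let $\varepsilon_n$ be $\{n-1,n\}$ minus the average of all basis elements. It is the image of a generator of $E(n)$ under the equivariant projection onto $K(n)$, so it generates $K(n)$.

For $\xi=\sum\alpha_{ab}\{a,b\}\in E(n)$ and $T\in\mathcal T_n$, put
$$T[\xi](v_1,\dots,v_n)=\sum_{a<b}\alpha_{ab}\,T(v_1,\dots,\widehat{v_a},\dots,\widehat{v_b},\dots,v_n,v_a,v_b).$$
Directly from this definition, for $\mathfrak S\in\mathbb R[\Sigma_n]$,
$$T[\xi]\,\mathfrak S=T[\xi\mathfrak S],\qquad T[\varepsilon_n]=T-\operatorname{Sym}T,\qquad (\operatorname{Sym}T)[\xi]=0\ \text{ if }\xi\in K(n).\tag{1}$$

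An operator in $\mathrm{Nat}(n)$ of vf-order $0$ has *leading term $\xi$* if its local formula is $\Gamma_n[\xi](X_1,\dots,X_n)$ plus terms of c-order less than $n-2$. A *quasi-symmetry* is an element $\mathfrak S\in\mathbb R[\Sigma_n]$ that annihilates the leading term: $\xi\mathfrak S=0$.

Throughout, fix operators $D_n,V_n\in \mathrm{Nat}(n)$ as follows.

* For $n\ge3$, $D_n$ has vf-order $0$ and a leading term $\xi_n$ that generates $K(n)$.
* For $n\ge1$, $V_n$ has order $0$ in $X_1,\dots,X_{n-1}$. It equals $X_n^{(n-1)}(X_1,\dots,X_{n-1})$ plus terms of lower order in $X_n$. Thus $V_1$ is the identity.

### Iterations and graphs

An *iteration* of a family of operators is obtained from the family and the identity by four operations:

* permuting arguments;
* forming linear combinations;
* substituting an operator into an argument of order $0$;
* forming $\operatorname{Tr}_j(O')\,O''$, where the trace is over an argument $X_j$ of order $0$.

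As in [JM, §7], iterations are recorded by contraction schemes. A *scheme* of arity $d$ has:

* a root with one input;
* black vertices labelled $1,\dots,d$, where vertex $i$ has $k_i\ge0$ ordered inputs;
* unlabelled *connection vertices* $v$, each with $n_v\ge3$ ordered inputs.

Every vertex except the root has one output, and the edges match outputs bijectively with inputs. Counting both gives
$$\sum_i k_i+\sum_v(n_v-1)=d-1.\tag{2}$$

Let $\mathrm{Cont}(d)$ have the isomorphism classes of schemes as a basis. This is the space of formal iterations modulo the "obvious" relations of [JM]. Define
$$\Psi:\mathrm{Cont}(d)\to\mathrm{Nat}(d)$$
by placing $D_{n_v}$ at each connection vertex $v$, placing the tensor $V_{k_i+1}(-,\dots,-,X_i)$ at each black vertex $i$, and contracting along the edges.

The result is an iteration. Indeed, the component of the root is a tree, which describes substitutions. Every other component has exactly one cycle, and cutting an edge of that cycle exhibits the component as the trace of a tree.

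The space $\mathrm{Gr}[K](d)$ is spanned by schemes in which each connection vertex $v$ is decorated by an element of $K(n_v)$, linearly in each decoration. Permuting the inputs of a connection vertex is identified with acting on its decoration, and the order of the inputs of a black vertex is forgotten. Define $\mathrm{Gr}[E](d)$ in the same way. Since $K(n)$ is a direct summand of $E(n)$, we have $\mathrm{Gr}[K](d)\subset\mathrm{Gr}[E](d)$.

### Bianchi–Ricci identities

Let $\mathfrak S$ be a quasi-symmetry of $D_n$ and let $\omega\in\Sigma_{n-1}$. The leading terms cancel in $D_n\mathfrak S$ and in $V_n\omega-V_n$. Part C below therefore gives identities
$$D_n\mathfrak S=\Psi(\delta_{\mathfrak S}),\qquad V_n\omega-V_n=\Psi(\delta_\omega).\tag{3}$$
Here the schemes in $\delta_{\mathfrak S}$ have all $k_i=0$ and all $n_v<n$. The schemes in $\delta_\omega$ have $k_1=\dots=k_{n-1}=0$ and $k_n<n-1$. Fix any such right-hand sides.

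Let $I(d)\subset\ker\Psi$ be spanned by the elements obtained by inserting "left side minus right side" of an identity (3) at one vertex of a scheme. A closed edge without vertices, if one arises, stands for the factor $\operatorname{Tr}(\mathrm{id})=m$.

### Statement

**Theorem.**

**A.** Every $O\in\mathrm{Nat}(d)$ is an iteration of the $D_n$ and $V_n$. More precisely, $\Psi$ is onto.

**B.** Let $U_n\in\mathrm{Nat}(n)$, $n\ge3$, have vf-order $0$ and c-order $n-2$. The following are equivalent.

* (i) For each $n\ge 3$, every operator of vf-order $0$ and c-order at most $n-2$ is an iteration of $U_3,\dots,U_n$.
* (ii) For each $n\ge3$ there are $c,c_1,\dots,c_n\in\mathbb R[\Sigma_n]$ such that $U_nc+\sum_j\operatorname{Tr}_j(U_nc_j)X_j$ has a leading term that generates $K(n)$.

**C.** The representation in A can be chosen so that, for each scheme in it, some monomial of the local formula of $O$ has order at least $k_i$ in $X_i$ for all $i$. In particular, if $O$ has vf-order $a$, then a summand containing $V_{q_1},\dots,V_{q_t}$ satisfies
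$$q_1+\dots+q_t\le a+t.$$
If $a=0$ and $O$ has c-order at most $n-2$, then only $D_3,\dots,D_n$ are needed.

**D.** If $m\ge d$, then $\ker\Psi=I(d)$. That is, the iteration in A is unique up to the identities (3).

**E.** For every $\xi\in K(n)$ there is an operator $J\in\mathrm{Nat}(n)$ of vf-order $0$ with leading term $\xi$ such that $J\mathfrak S=0$ for every quasi-symmetry $\mathfrak S$.

**F.** If $m\ge d$, then $\mathrm{Nat}(d)\cong\mathrm{Gr}[K](d)$.

The conclusions of D and F both fail whenever $m<d$.

## 3. Normal coordinates and the proof of E

A *normal chart* at $p$ is $\exp_p^{-1}$ followed by a linear isomorphism $T_pM\to W$. A chart $y$ centred at $p$ is normal near $p$ exactly when the lines through $0$ are geodesics, that is, when $\Gamma(y)(y,y)=0$.

Let $N_n$ and $S_{i,k}$ be the values of $\Gamma_n$ and $X_i^{(k)}$ at the centre of a normal chart. Two normal charts at $p$ differ by a linear map, so these are well-defined tensors on $T_pM$.

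**Lemma 1.**

(a) We have $\operatorname{Sym}N_n=0$, and in particular $N_2=0$. Conversely, any finite family of tensors $N_n\in\mathcal T_n$ with $\operatorname{Sym}N_n=0$ and of symmetric tensors $S_{i,k}$ occurs for some $\Gamma,X_1,\dots,X_d$.

(b) In an arbitrary chart,
$$N_n=\Gamma_n-\operatorname{Sym}\Gamma_n+(\text{a polynomial in }\Gamma_2,\dots,\Gamma_{n-1}),$$
and $S_{i,k}$ is a polynomial in the $\Gamma_u$ and $X_i^{(j)}$ that is linear in $X_i$. These polynomials do not depend on the chart.

*Proof.* (a) The Taylor term of degree $n$ of $\Gamma(y)(y,y)=0$ gives $N_n(y,\dots,y)=0$, that is, $\operatorname{Sym}N_n=0$. For the converse, take on $W$
$$\Gamma(y)=\sum_n\frac{N_n(y,\dots,y,-,-)}{(n-2)!},\qquad X_i(y)=\sum_k\frac{S_{i,k}(y,\dots,y)}{k!}.$$
Then $\Gamma(y)(y,y)=0$, so the identity chart is normal at $0$.

(b) Centre the given chart $x$ at $p$. Write $x=\varphi(y)$, where $y$ is the normal chart with $\varphi'(0)=\mathrm{id}$. The Christoffel symbols $\widetilde\Gamma$ in the chart $y$ satisfy
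$$\varphi'(y)\,\widetilde\Gamma(y)(v,w)=\varphi''(y)(v,w)+\Gamma(\varphi(y))\big(\varphi'(y)v,\varphi'(y)w\big).$$
Differentiating $n-2$ times at $0$ gives
$$N_n=\varphi^{(n)}(0)+\Gamma_n+P_n,$$
where $P_n$ is a universal polynomial in the $N_u$, $\varphi^{(u)}(0)$ and $\Gamma_u$ with $u<n$. Since $\varphi^{(n)}(0)$ is symmetric and $\operatorname{Sym}N_n=0$, we get
$$\varphi^{(n)}(0)=-\operatorname{Sym}(\Gamma_n+P_n),\qquad N_n=(1-\operatorname{Sym})(\Gamma_n+P_n).$$
By induction both are polynomials in $\Gamma_2,\dots,\Gamma_n$, and $N_n$ has the stated form. For $S_{i,k}$, differentiate $\varphi'(y)^{-1}X_i(\varphi(y))$ $k$ times at $0$. ∎

**Proof of E.** Put
$$\boxed{J=N_n[\xi].}$$
By Lemma 1(b) and (1), $J$ is a natural operator with leading term $\xi$. If $\xi\mathfrak S=0$, then $J\mathfrak S=N_n[\xi\mathfrak S]=0$. ∎

## 4. Graphs and the proof of F

Evaluate the local formula of an operator at the centre of a normal chart. This expresses the operator as a polynomial in the tensors $N_n$, $n\geq 3$, and $S_{i,k}$. By Lemma 1(a), this polynomial is unique as a function of those tensors. It is $GL(W)$-equivariant, because a linear change of a normal chart is again normal. Conversely, by Lemma 1(b), every equivariant polynomial that is linear in each family $(S_{i,k})_{k\ge0}$ defines an element of $\mathrm{Nat}(d)$.

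A monomial in $S_{1,k_1},\dots,S_{d,k_d}$ and $N_{n_1},\dots,N_{n_r}$, with $n_1\ge\dots\ge n_r$, has *type*
$$\tau=(\mathbf k;\mathbf n)=(k_1,\dots,k_d;\,n_1,\dots,n_r).$$
The group $GL(W)$ preserves types, so $\mathrm{Nat}(d)$ is graded by type. The spaces $\mathrm{Cont}(d)$ and $\mathrm{Gr}[K](d)$ are graded in the same way, by the numbers of inputs of the vertices.

Let $g\in\mathrm{Gr}[E](d)$, let $T_n\in\mathcal T_n$, and let the $S_{i,k}$ be symmetric tensors. Define $\langle g\rangle(T,S)\in W$ by placing $T_{n_v}[\xi]$ at each connection vertex $v$ with decoration $\xi$, placing $S_{i,k_i}$ at each black vertex $i$, and contracting. This gives a type-preserving map
$$\Phi:\mathrm{Gr}[K](d)\to\mathrm{Nat}(d),\qquad \Phi(g)=\langle g\rangle(N,S).$$

**Lemma 2.** The map $\Phi$ is onto in every dimension. In particular, only the finitely many types satisfying (2) occur in $\mathrm{Nat}(d)$.

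*Proof.* Take an equivariant polynomial of type $\tau$ and polarize it to a multilinear map. Extend this map to tensors without symmetries by composing with the equivariant projections: symmetrize each $S$-argument, and project each $N$-argument to $\mathcal T_n$ and then apply $1-\operatorname{Sym}$.

Pair the value with a covector. By the first fundamental theorem, the result is a combination of complete contractions, that is, of schemes of type $\tau$. Now put $N$ and $S$ back. Since $N_n=N_n[\varepsilon_n]$, each contraction is $\Phi$ of a scheme decorated by the $\varepsilon_n$. ∎

The space $\mathrm{Gr}[E](d)$ has a basis of *block graphs*, in which each decoration is a single pair. The inputs of a block graph fall into unordered *blocks*:

* the input of the root;
* the inputs of each black vertex with $k_i>0$;
* at each connection vertex, a first block of $n_v-2$ inputs and a second block consisting of the chosen pair.

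Since $n_v-1\ge2$, equation (2) shows that the number of blocks is at most
$$1+\sum_ik_i+\sum_v(n_v-1)=d.\tag{4}$$

**Lemma 3.** The polynomials $\langle G\rangle(T,S)$, where $G$ runs over the block graphs with at most $m$ blocks, are linearly independent.

*Proof.* Fix such a graph $G$. Assign distinct basis vectors $e_B$ of $W$ to its blocks $B$, and let $e^B$ be the dual covectors. For a non-root vertex $v$, let $B(v)$ be the block in which its outgoing edge ends. Let $B_1,\dots,B_s$ be the blocks containing its successive inputs, with the chosen pair last. Put
$$t_v(w_1,\dots,w_s)=e^{B_1}(w_1)\cdots e^{B_s}(w_s)\;e_{B(v)}.$$
Take a real parameter $z_v$ for each connection vertex, and set
$$T_n=\sum_{v:\,n_v=n}z_vt_v,\qquad S_{i,k_i}=t_i,\qquad S_{i,k}=0\ \text{ for }k\ne k_i.$$
These tensors have the required symmetries.

For any block graph $H$, consider the coefficient of $\prod_vz_v$ in $e^{\rm root}(\langle H\rangle(T,S))$. It is a sum over the bijections $f$ from the vertices of $H$ to those of $G$ that preserve the root, the black labels and the numbers of inputs.

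The term of $f$ is a product over the edges of $H$. An edge from $u$ into a block $B$ contributes $e^{f(B)}(e_{B(f(u))})$. This factor is $1$ if the edge of $G$ leaving $f(u)$ ends in the corresponding block $f(B)$, and it is $0$ otherwise.

The coefficient therefore counts the isomorphisms $H\to G$. So we have a linear functional that is nonzero on $\langle G\rangle$ and zero on every other $\langle H\rangle$. ∎

**Proof of F.** Let $m\ge d$ and suppose $\Phi(g)=0$. By (1) and Lemma 1(a),
$$\langle g\rangle(T,S)=\langle g\rangle(T-\operatorname{Sym}T,\,S)=0\qquad\text{for all }T,S.$$
By (4) and Lemma 3, $g=0$. Together with Lemma 2, this shows that $\Phi$ is an isomorphism. ∎

## 5. A triangular substitution and the proofs of A–D

Let $\pi:\mathrm{Cont}(d)\to\mathrm{Gr}[K](d)$ decorate each connection vertex $v$ by $\xi_{n_v}$. This map preserves types.

At a connection vertex, $\pi$ replaces the regular representation on the orderings of the inputs by its quotient
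$$\mathbb R[\Sigma_n]/\{\mathfrak S:\xi_n\mathfrak S=0\}\cong\xi_n\mathbb R[\Sigma_n]=K(n).$$
At a black vertex, it replaces the regular representation by its trivial quotient. Hence $\pi$ is onto, and $\ker\pi$ is spanned by the left sides of (3) inserted at a vertex of a scheme.

Order the types as follows. Put $(\mathbf k';\mathbf n')<(\mathbf k;\mathbf n)$ if either

* $\mathbf k'\le\mathbf k$ componentwise and $\mathbf k'\ne\mathbf k$, or
* $\mathbf k'=\mathbf k$ and $\mathbf n'$ is lexicographically smaller than $\mathbf n$, with both lists padded by zeros.

At the centre of a normal chart, the hypotheses on $D_n$ and $V_n$ read
$$D_n=N_n[\xi_n]+(\text{a polynomial in the }N_u\text{ with }u<n),$$
$$V_{k+1}(-,\dots,-,X_i)=S_{i,k}+(\text{terms linear in the }S_{i,j}\text{ with }j<k).$$
Substitute these into a scheme and expand. A correction term of $V_{k+1}$ lowers some $k_i$. A correction term of $D_n$ replaces an entry of $\mathbf n$ by smaller entries. So for every $x\in\mathrm{Cont}(d)$ of type $\tau$,
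$$\boxed{\Psi(x)=\Phi\pi(x)+(\text{components of types}<\tau).}\tag{5}$$

**Proof of A and C.** The map $\Phi\pi$ is onto in each type. By (5) and induction on $\tau$, every operator of type $\tau$ is $\Psi$ of a combination of schemes of types $\le\tau$. This proves A.

Passing to a normal chart only sets $\Gamma_2=0$ and restricts the other $\Gamma_n$ to linear subspaces. So if $O$ has a nonzero component of type $(\mathbf k;\mathbf n)$, its local formula has a monomial in $X_1^{(k_1)},\dots,X_d^{(k_d)},\Gamma_{n_1},\dots,\Gamma_{n_r}$. Lowering the type increases no $k_i$, which gives the first claim of C. The inequality follows because $V_q$ sits at a black vertex with $q-1$ inputs. Finally, when $\mathbf k=0$, lowering the type does not increase $\max_v n_v$. This gives the last claim. ∎

**Proof of D.** Refine the order on types to a total order. Let $0\ne x\in\ker\Psi$, and let $x_\tau$ be its nonzero component of largest type. By (5), $\Phi\pi(x_\tau)=0$. Since $m\ge d$, the map $\Phi$ is injective, so $x_\tau\in\ker\pi$.

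Thus $x_\tau$ is a combination of left sides of (3), inserted in schemes of type $\tau$. Inserting the corresponding right sides gives schemes of lower type. So, modulo $I(d)$, we can replace $x$ by an element of $\ker\Psi$ all of whose types are smaller than $\tau$. After finitely many steps we reach $0$. ∎

**Proof of B.** Assume (ii), and take the operators given there as the $D_n$. Each $D_n$ is an iteration of $U_n$, so the last claim of C gives (i).

Assume (i). Then $N_n$ is an iteration of $U_3,\dots,U_n$. Hence it is a combination of schemes of arity $n$ with all $k_i=0$, evaluated with $U_{n_v}$ at each connection vertex $v$.

By (2), a scheme containing $U_n$ has no other connection vertex. The output of that vertex goes either to the root or to one of its own inputs. The value of the scheme is therefore $U_n\sigma$ or $\operatorname{Tr}_j(U_n\sigma)X_j$ for some $\sigma\in\Sigma_n$ and some $j$. All other schemes give operators of c-order less than $n-2$. So
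$$N_n=U_nc+\sum_j\operatorname{Tr}_j(U_nc_j)X_j+(\text{terms of c-order}<n-2).$$
By Lemma 1(b) and (1), $N_n$ has leading term $\varepsilon_n$, which generates $K(n)$. This proves (ii). ∎

*Remark.* We have compared leading terms as polynomials, and this works in every dimension. In [JM] they are compared as formal combinations of contraction patterns, which is the reason for their hypothesis $m\ge3$. The patterns in question are block graphs with one connection vertex and all $k_i=0$, so they have three blocks. By Lemma 3 the two comparisons agree for $m\ge3$. This gives Theorem B in their formulation as well.

**Sharpness.** Let $m<d$. There are $d!$ schemes of type $(1,\dots,1,0;\varnothing)$, one for each matching of the $d$ outputs with the $d$ inputs. Their alternating sum $x$ is nonzero, and so is $\pi(x)$. Evaluating it antisymmetrizes $d$ indices that take only $m$ values, so
$$\Psi(x)=\Phi\pi(x)=0.$$

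The surjection $\Phi$ therefore has a nonzero kernel, and $\dim\mathrm{Nat}(d)<\dim\mathrm{Gr}[K](d)$. So F fails.

A nonzero left side of (3) involves a connection vertex or a black vertex with at least two inputs. By (2), every scheme on a right side contains a connection vertex. Hence no element of $I(d)$ has a nonzero component of the type of $x$. So $x\notin I(d)$, and D fails. This completes the proof of the theorem. ∎
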